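\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Li}{Li}

\title{Random symmetric matrices: a first moment proof of irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

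\begin{document}

\begin{abstract}
Ferber, Jain, Sah, and Sawhney proved, under the extended Riemann hypothesis, that a random symmetric $n\times n$ sign matrix has irreducible characteristic polynomial with probability at least $1-2\exp(-cn^{1/4})$. We give a short proof, which also improves $n^{1/4}$ to $n^{1/2}$. It computes the expected number of eigenvectors over $\F_p$, using Parseval's identity on $\F_p^2$ and an induction. No Littlewood--Offord theorem, rank evolution, or simple spectrum theorem is needed. The same computation yields their theorem on the rank distribution over $\F_p$, now for $2<p\le\exp(cn^{1/2})$ and with exponentially small error.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A random integer polynomial of large degree is expected to be irreducible unless there is an evident obstruction. For polynomials with independent $0/1$ coefficients and constant term $1$, this was conjectured by Odlyzko and Poonen \cite{OP93}. Breuillard and Varj\'u \cite{BV19} proved the conjecture under the extended Riemann hypothesis (ERH), which asserts that the Dedekind zeta function of every number field satisfies the Riemann hypothesis. Unconditional results for larger coefficient sets appear in \cite{BK20,BKK23}, and a recent preprint of Kogler \cite{Kog26} gives an unconditional proof of the original conjecture.

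Eberhard \cite{Ebe22} carried the method of Breuillard and Varj\'u over to characteristic polynomials of matrices with independent entries, and asked about the symmetric case. Let $M_n$ be a uniformly random symmetric $n\times n$ matrix with entries in $\{\pm1\}$, and let $\varphi(t)=\det(tI_n-M_n)$. Ferber, Jain, Sah, and Sawhney \cite[Theorem~1.1]{FJSS23} showed under ERH that $\varphi$ is irreducible with probability at least $1-2\exp(-cn^{1/4})$. Our purpose is to give a simpler proof of their theorem. The bound improves along the way.

\begin{theorem}\label{thm:main}
Suppose that ERH holds. For some absolute constant $c>0$ and all $n\ge1$,
\[\PP[\varphi\text{ is irreducible over }\mathbb{Q}]\ge1-2\exp(-cn^{1/2}).\]
\end{theorem}

\begin{remark}
The randomness of the diagonal is never used. The proof also applies to sign matrices with zero diagonal and to the adjacency matrix of $G(n,1/2)$; see the end of Section~\ref{sec:irreducible}.
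\end{remark}

The principle of \cite{BV19,Ebe22} is that the number of distinct irreducible factors of $\varphi$ equals its average number of roots modulo a prime. To count these roots, the proof in \cite{FJSS23} determines the distribution of the rank of $M_n-\lambda I_n$ over $\F_p$. It uses a Hal\'asz inequality and a counting inverse Littlewood--Offord theorem \cite{FJLS21}, derives from them two successive structure theorems for almost-kernel vectors, and then follows the rank as the matrix grows. Repeated factors are excluded by a separate theorem on simple spectrum. We know of no other proof. The exponential singularity bounds of \cite{CJMS25,LYY26} concern the rank over $\mathbb{R}$, and Xiang's unconditional result for zero diagonal \cite{Xia26} excludes only factors of degree at most $n^{1/27-\varepsilon}$.

We count eigenvectors instead. The starting point is Ferber's Fourier expansion of the expected size of the kernel over $\F_p$ \cite{Fer20}, which he estimated for $p$ slightly below $n^{1/2}$. As observed in \cite{FJSS23}, that range is too short for irreducibility, and the estimate did not seem to extend. The expansion is a sum over pairs $u,v\in\F_p^n$. We read such a pair as a sequence of $n$ points $(u_i,v_i)$ in the plane $\F_p^2$, and sum over the points one at a time. Each point either shrinks the total weight available to later points, or lies in a set of weight at most $3p/4$ (Lemma~\ref{lem:key}). The total weight can shrink only $O(\log p)$ times, so the sum is exponentially smaller than $p^n$ for all $p\le\exp(cn^{1/2})$. Vectors are never sorted into sparse, structured, and unstructured classes. Moreover, eigenvectors detect multiplicities, so repeated factors need no separate argument.

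A dichotomy of this kind underlies the counting of independent sets by Kleitman and Winston \cite{KW82} and by Alon and R\"odl \cite{AR05}. Its closest relative in the present subject is the greedy argument of Campos, Jenssen, Michelen, and Sahasrabudhe \cite{CJMS22}, which follows the container approach of \cite{CMMM21} and is applied to the coordinates of a single structured vector. The use of sumsets of Fourier level sets is due to Hal\'asz \cite{Hal77}, and replacing $|\cos|$ by a lazy version is familiar from \cite{KKS95}. What is new here is to apply these ideas to $u$ and $v$ jointly, where they control the entire error term.

The rank distribution plays no part in our proof of Theorem~\ref{thm:main}, but it follows from the same estimate.

\begin{theorem}\label{thm:rank}
There is an absolute constant $c>0$ such that, for all primes $2<p\le\exp(cn^{1/2})$, all $\lambda\in\F_p$, and all $0\le k\le n$,
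\[\PP[\corank_{\F_p}(M_n-\lambda I_n)=k]=\frac{\prod_{i\ge0}(1-p^{-2i-1})}{\prod_{i=1}^k(p^i-1)}+O(e^{-cn}).\]
\end{theorem}

\begin{remark}
This is unconditional. It contains \cite[Theorem~1.2]{FJSS23}, where the range is $p\le\exp(cn^{1/4})$ and the error is $O(e^{-cn/\log p})$. See \cite{FG15} for uniform entries, and \cite{Map13,NW25,She26} for related universality results.
\end{remark}

\subsection{Organization}
Section~\ref{sec:fourier} proves the first moment estimate, Proposition~\ref{prop:main}. Section~\ref{sec:irreducible} combines it with the prime ideal theorem, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:rank} deduces Theorem~\ref{thm:rank}. Throughout, implied constants are absolute, $\eta=2^{-11}$, and $e_p(a)=\exp(2\pi ia/p)$.

\section{Equidistribution of Matrix--Vector Products}\label{sec:fourier}

Both theorems rest on the following statement.

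\begin{proposition}\label{prop:main}
Let $2<p\le\exp(\eta n^{1/2})$ be prime. For all $\lambda\in\F_p$ and $b\in\F_p^n$,
\[\sum_{v\in\F_p^n\setminus\{0\}}\Big|\PP[(M_n-\lambda I_n)v=b]-p^{-n}\Big|=O(e^{-n/5}).\]
\end{proposition}

Give $V=\F_p^2$ the nondegenerate symmetric bilinear form $\ang{(a,b),(a',b')}=ab'+a'b$. For $x,y\in V$, put
\[w(x,y)=1-\frac12\sin^2\frac{2\pi\ang{x,y}}{p}=\frac34+\frac14\cos\frac{4\pi\ang{x,y}}{p}.\]
The first expression shows that $|\cos(2\pi\ang{x,y}/p)|\le w(x,y)\le1$. By a \emph{line} we mean a one-dimensional subspace of $V$. Since $p$ is odd, the second expression gives
\begin{equation}\label{eq:line}
\sum_{y\in L}w(x,y)=\frac{3p}{4}\qquad\text{for every line $L$ not orthogonal to $x$.}
\end{equation}
For a function $f$ on $V$, write $f(S)=\sum_{y\in S}f(y)$ and $f_x(y)=f(y)w(x,y)$.

\begin{definition}
A function $f\colon V\to[0,1]$ is \emph{thin} if $f(0)=1$ and $f(L)\le3p/4$ for every line $L$.
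\end{definition}

If $f$ is thin, then so is every $f_x$. The next lemma bounds the weight of the points $x$ for which $f_x$ has almost the same total mass as $f$.

\begin{lemma}\label{lem:key}
Let $f$ be thin and let $H=\{x\in V: f_x(V)\ge(1-2^{-11})f(V)\}$. Then $f(H)\le3p/4$.
\end{lemma}

\begin{proof}
Put $m=f(V)$ and
\[\|x\|=\bigg(\frac1m\sum_{y\in V}f(y)\sin^2\frac{2\pi\ang{x,y}}{p}\bigg)^{1/2}.\]
Then $f_x(V)=(1-\|x\|^2/2)m$, so $H=\{x:\|x\|\le1/32\}$. In particular $0\in H=-H$. Since $|\sin(\theta+\theta')|\le|\sin\theta|+|\sin\theta'|$, Minkowski's inequality gives $\|x+x'\|\le\|x\|+\|x'\|$. Write $kH$ for the $k$-fold sumset $H+\dots+H$. Every $x\in4H$ has $\|x\|\le1/8$, and therefore
\[\operatorname{Re}\sum_{y\in V}f(y)e_p(2\ang{x,y})=(1-2\|x\|^2)m\ge\frac{31}{32}m.\]
By Parseval's identity, $|4H|\,(31m/32)^2\le p^2\sum_yf(y)^2\le p^2m$. Hence
\begin{equation}\label{eq:parseval}
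|4H|\cdot m\le\frac98p^2.
\end{equation}

If $H$ lies in a line, then $f(H)\le3p/4$ because $f$ is thin. If $2H=V$, then \eqref{eq:parseval} gives $f(H)\le m\le9/8<3p/4$. In the remaining case $H$ generates $V$ and $2H\ne V$, so $2H$ is not closed under adding elements of $H$. Choose $g\in3H\setminus2H$. The sets $H$ and $g+H$ are disjoint and lie in $4H$. Thus $|H|\cdot m\le9p^2/16$ by \eqref{eq:parseval}, and $f(H)\le\min(|H|,m)\le3p/4$.
\end{proof}

We now iterate this bound.

\begin{lemma}\label{lem:induction}
Let $\alpha=2^{13}\log p$. For every thin $f$ and every $k\ge0$,
\[Z_k(f):=\sum_{x_1,\dots,x_k\in V}\ \prod_{i}f(x_i)\prod_{i<j}w(x_i,x_j)\le f(V)^\alpha\Big(\frac{4p}{5}\Big)^k.\]
\end{lemma}

\begin{proof}
We induct on $k$. We have $Z_0(f)=1$ and $f(V)\ge f(0)=1$. For $k\ge1$, fixing $x_1=x$ gives
\[Z_k(f)=\sum_{x\in V}f(x)Z_{k-1}(f_x)\le f(V)^\alpha\Big(\frac{4p}5\Big)^{k-1}\sum_{x\in V}f(x)\Big(\frac{f_x(V)}{f(V)}\Big)^\alpha.\]
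In the last sum, the set $H$ of Lemma~\ref{lem:key} contributes at most $3p/4$. The other points contribute at most $p^2(1-2^{-11})^\alpha\le p^{-2}\le p/20$. The total is at most $4p/5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Fourier inversion,
\[\PP[(M_n-\lambda I_n)v=b]-p^{-n}=p^{-n}\sum_{u\ne0}\E\,e_p\big(u^T(M_n-\lambda I_n)v-u^Tb\big).\]
Set $x_i=(u_i,v_i)\in V$. For $i<j$, the $(i,j)$ entry of $M_n$ occurs in the phase with coefficient $u_iv_j+u_jv_i=\ang{x_i,x_j}$. By independence, the expectation has modulus at most $\prod_{i<j}|\cos(2\pi\ang{x_i,x_j}/p)|$. The sum in the proposition is therefore at most $p^{-n}S$, where
\[S=\sum_{u\ne0}\sum_{v\ne0}\prod_{i<j}w(x_i,x_j).\]

If $u$ and $v$ are linearly independent, then some two points $x_i,x_j$ form a basis of $V$. There are at most $n^2p^4$ choices for $i,j,x_i,x_j$. No line is orthogonal to both points, so $f=w(x_i,\cdot)w(x_j,\cdot)$ is thin by \eqref{eq:line}. The sum over the other $n-2$ points is at most $Z_{n-2}(f)\le p^{2\alpha}(4p/5)^{n-2}$.

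Otherwise $v=\theta u$ with $\theta\ne0$, and all the points lie on the line $L$ spanned by $(1,\theta)$. Some $x_i$ is nonzero, and it is not orthogonal to $L$ because $\ang{x_i,x_i}=2\theta u_i^2\ne0$. There are at most $np^2$ choices for $\theta,i,x_i$. Keeping only the factors that involve $x_i$, we see from \eqref{eq:line} that the sum over the other points is at most $(3p/4)^{n-1}$.

Altogether $p^{-n}S=O(n^2p^{2\alpha+2}(4/5)^n)$. This is $O(e^{-n/5})$, since $p^{2\alpha+2}\le\exp(2^{15}\log^2p)\le e^{n/128}$ and $\log(5/4)>0.22$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:irreducible}

We follow the averaging over primes in \cite{BV19,Ebe22}, except that we count dimensions of eigenspaces rather than distinct roots. ERH enters through the following standard theorem.

\begin{theorem}[{\cite{LO77}; see \cite[Th\'eor\`eme~4]{Ser81}}]\label{thm:pit}
Assume ERH. Let $K$ be a number field of degree $d$ and discriminant $\Delta_K$. For $X\ge2$, the number of prime ideals of $K$ with norm at most $X$ is
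\[\Li(X)+O\big(X^{1/2}(\log|\Delta_K|+d\log X)\big).\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large, since the claim is trivial for bounded $n$ once $c$ is small. Write $\varphi=\varphi_1\cdots\varphi_r$ with each $\varphi_i\in\mathbb{Z}[t]$ monic and irreducible, \emph{repetitions allowed}. Put $X=\exp(\eta n^{1/2})$ and
\[N_p=\sum_{\lambda\in\F_p}\corank_{\F_p}(M_n-\lambda I_n),\qquad N=\sum_{2<p\le X}N_p.\]

\textbf{Step 1: A deterministic lower bound.}
Let $g$ be the product of the distinct $\varphi_i$, and let $D=\disc g\ne0$. The roots of $g$ lie in $[-n,n]$, so $|D|\le(2n)^{n^2}$, and $2D$ has $O(n^2\log n)$ prime factors. The field $K_i=\mathbb{Q}[t]/(\varphi_i)$ has degree $d_i=\deg\varphi_i$, and $\Delta_{K_i}\mid\disc\varphi_i\mid D$.

A real symmetric matrix is diagonalizable, so $g(M_n)=0$. If $p\nmid D$, then $g$ is separable modulo $p$, and hence $M_n$ is diagonalizable over $\overline{\F}_p$. For such $p$, the quantity $N_p$ is the number of roots of $\varphi$ in $\F_p$ counted with multiplicity. By Dedekind's factorization theorem \cite[Proposition~I.8.3]{Neu99}, the roots of $\varphi_i$ in $\F_p$ are in bijection with the prime ideals of $K_i$ of norm $p$. Thus
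\[N_p=\sum_{i=1}^r\#\{\text{prime ideals of $K_i$ of norm $p$}\}\qquad(p\nmid D).\]
Among the prime ideals of $K_i$ with norm at most $X$, at most $d_iX^{1/2}$ have composite norm, and $O(d_in^2\log n)$ lie above a prime factor of $2D$. Since $r\le\sum_id_i=n$, Theorem~\ref{thm:pit} gives
\begin{equation}\label{eq:lower}
N\ge r\Li(X)-O(n^4X^{1/2}).
\end{equation}

\textbf{Step 2: The expectation.}
A subspace of dimension $k$ has $p^k-1\ge(p-1)k$ nonzero vectors. For $2<p\le X$, Proposition~\ref{prop:main} with $b=0$ therefore gives
\[\E N_p\le\frac1{p-1}\sum_{\lambda\in\F_p}\sum_{v\ne0}\PP[(M_n-\lambda I_n)v=0]\le\frac{p}{p-1}\big(1+O(e^{-n/5})\big)=1+O(1/p).\]
Summing over $p$ and using Theorem~\ref{thm:pit} for $K=\mathbb{Q}$, we obtain $\E N\le\Li(X)+O(X^{1/2}\log X)$. Comparison with \eqref{eq:lower} yields
\[\PP[r\ge2]\le\E[r]-1=O\big(n^4X^{1/2}/\Li(X)\big)=O\big(n^5\exp(-\eta n^{1/2}/2)\big).\]
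Since $r=1$ exactly when $\varphi$ is irreducible, the theorem follows.
\end{proof}

\begin{remark}
Neither this argument nor Section~\ref{sec:fourier} changes if the diagonal is set to zero. If the entries above the diagonal are uniform on $\{0,1\}$, their characteristic function at $2a\in\F_p$ has modulus $|\cos(2\pi a/p)|$. Replacing $u$ by $2u$ then leads to the same sum $S$. This justifies the remark after Theorem~\ref{thm:main}.
\end{remark}

\section{Proof of Theorem~\ref{thm:rank}}\label{sec:rank}

Here we reveal the matrix one row and column at a time, as in \cite{Map13,FJSS23}, and use the decoupling of Costello, Tao, and Vu \cite{CTV06}. Proposition~\ref{prop:main} takes the place of the structure theorems.

Let $A_t$ be the top-left $t\times t$ block of $M_n-\lambda I_n$ over $\F_p$. Let $\kappa_t$ be its corank and $\mu_t$ the law of $\kappa_t$. Consider the Markov chain on $\{0,1,2,\dots\}$ with transition probabilities
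\[P(k,k-1)=1-p^{-k},\qquad P(k,k)=p^{-k}-p^{-k-1},\qquad P(k,k+1)=p^{-k-1}.\]

\begin{lemma}\label{lem:step}
If $2<p\le\exp(\eta t^{1/2})$, then $\|\mu_{t+1}-\mu_tP\|_1=O(e^{-t/16})$.
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Take $c=\eta/2$ and $n_0=\lceil n/2\rceil$. Applying Lemma~\ref{lem:step} for $n_0\le t<n$ gives
\[\|\mu_n-\mu_{n_0}P^{n-n_0}\|_1=O(e^{-n/32}).\]
Let $\nu(k)$ be the main term in the theorem, for all $k\ge0$. It is a probability distribution, by Euler's identities
\[\sum_{k\ge0}\prod_{i=1}^k\frac1{p^i-1}=\prod_{i\ge1}(1+p^{-i})=\prod_{i\ge0}(1-p^{-2i-1})^{-1}.\]
It is stationary for $P$, because $\nu(k)P(k,k+1)=\nu(k+1)P(k+1,k)$.

Run two copies $Y_j,Y'_j$ of the chain, started from $\mu_{n_0}$ and $\nu$. At each step use a common uniform $U\in[0,1)$: a copy in state $k$ moves up if $U<p^{-k-1}$, moves down if $U\ge p^{-k}$, and otherwise stays. The two copies never cross. Since $\sum_\ell P(k,\ell)p^\ell=p^{k-1}+2-2/p$, it follows that $\E|p^{Y_j}-p^{Y'_j}|$ is divided by $p$ at each step. It is initially $O(1)$. Indeed, $\E p^{Y_0}=\E|\ker A_{n_0}|=O(1)$ by Proposition~\ref{prop:main}, and $\sum_k\nu(k)p^k=O(1)$ by inspection. Hence $\PP[Y_{n-n_0}\ne Y'_{n-n_0}]=O(p^{-(n-n_0)})$, and so $\|\mu_n-\nu\|_1=O(e^{-n/32})$.
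\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $A=A_t$, $\kappa=\kappa_t$, and
\[A_{t+1}=\begin{pmatrix}A&\xi\\\xi^T&z\end{pmatrix},\]
where $A,\xi,z$ are independent and $\xi$ is uniform on $\{\pm1\}^t$. On $\im A$, define $Q(Ay)=y^TAy$; this is well defined because $A$ is symmetric. If $\xi\notin\im A$, the new column and the new row each raise the rank, so $\kappa_{t+1}=\kappa-1$. If $\xi\in\im A$, row and column operations turn $A_{t+1}$ into $\operatorname{diag}(A,z-Q(\xi))$. Then $\kappa_{t+1}=\kappa+1$ if $Q(\xi)=z$, and $\kappa_{t+1}=\kappa$ otherwise.

For $s\in\F_p$, let $F_s$ equal $e_p(sQ)$ on $\im A$ and $0$ elsewhere, and put $\beta_s=\E_\xi F_s(\xi)$. Then
\[\PP[\kappa_{t+1}=\kappa-1\mid A,z]=1-\beta_0,\qquad\PP[\kappa_{t+1}=\kappa+1\mid A,z]=\frac1p\sum_{s\in\F_p}e_p(-sz)\beta_s.\]
It suffices to show that $\E|\beta_0-p^{-\kappa}|$, and $\E|\beta_s|$ for $s\ne0$, are $O(e^{-t/16})$.

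Let $I=\{1,\dots,\lceil t/2\rceil\}$, let $J=\{1,\dots,t\}\setminus I$, and put $\gamma(v)=\prod_{i\in I}|\cos(2\pi v_i/p)|$. As in \eqref{eq:line}, $\sum_{a\in\F_p}|\cos(2\pi a/p)|\le3p/4$. Proposition~\ref{prop:main} therefore gives, for every fixed $b\in\F_p^t$,
\begin{equation}\label{eq:gamma}
\E\sum_{v\ne0:\,Av=b}\gamma(v)\le p^{-t}\sum_v\gamma(v)+O(e^{-t/5})\le(3/4)^{t/2}+O(e^{-t/5})=O(e^{-t/8}).
\end{equation}

\textbf{Step 1: The case $s=0$.}
Since $\im A=(\ker A)^\perp$, we have
\begin{equation}\label{eq:image}
\one[\xi\in\im A]=p^{-\kappa}\sum_{v\in\ker A}e_p(v^T\xi).
\end{equation}
Averaging over $\xi$ gives $|\beta_0-p^{-\kappa}|\le\sum_{v\ne0:\,Av=0}\gamma(v)$, and \eqref{eq:gamma} applies.

\textbf{Step 2: The case $s\ne0$.}
Resample the coordinates of $\xi$ in $J$ to obtain $\xi+h$. The vector $h$ is independent of $(A,\xi_I)$. By Cauchy--Schwarz,
\[|\beta_s|^2\le\E_{\xi_I}\big|\E_{\xi_J}F_s(\xi)\big|^2=\E_{\xi,h}\,F_s(\xi+h)\overline{F_s(\xi)}.\]
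The product vanishes unless $h=Ay$ for some $y$. In that case $Q(\xi+h)-Q(\xi)=Q(h)+2y^T\xi$ for $\xi\in\im A$, and \eqref{eq:image} gives
\[F_s(\xi+h)\overline{F_s(\xi)}=e_p(sQ(h))\,p^{-\kappa}\sum_{v:\,Av=2sh}e_p(v^T\xi).\]
The average of this over $\xi_I$ has modulus at most $\sum_{v:\,Av=2sh}\gamma(v)$. If $h\ne0$, every $v$ in this sum is nonzero, so \eqref{eq:gamma} applies with $b=2sh$. Hence
\[\E|\beta_s|^2\le\PP[h=0]+O(e^{-t/8})=2^{-\lfloor t/2\rfloor}+O(e^{-t/8}),\]
and $\E|\beta_s|=O(e^{-t/16})$.
\end{proof}

\end{document}
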